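# A short proof that distality descends from the Shelah expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boxall and Kestner proved that a structure is distal if its Shelah expansion is distal. We give a one-page proof directly from the definition of distality. The key observation is that, after a suitable initial segment, a sequence that is indiscernible in the original language is automatically indiscernible in the expanded language.

## 1. Introduction

A set of tuples from a structure $M$ is *externally definable* if it has the form $\{a\in M^x : N\models\varphi(a,e)\}$ for some $N\succ M$ and some tuple $e$ from $N$. The *Shelah expansion* $M^{\mathrm{Sh}}$ is the expansion of $M$ by a predicate for each such set.

**Theorem** (Boxall–Kestner [1, Theorem 1.1]). *Let $T$ be a complete first-order theory and let $M\models T$. If $\mathrm{Th}(M^{\mathrm{Sh}})$ is distal, then $T$ is distal.*

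### Previous proofs

I know of two proofs, both in [1]. Both use Shelah's quantifier elimination theorem for $M^{\mathrm{Sh}}$ [6].

1. Boxall and Kestner use shrinking of indiscernibles and three transfinite constructions. These extend an indiscernible sequence until each finitely satisfiable type over it determines a complete type in the expansion [1, Lemma 1.3]. They then adapt the Chernikov–Simon construction of strong honest definitions [3], working in a tower of elementary pairs.

2. An argument of Hrushovski and Pillay [1, §6] transfers generically stable measures to the expansion. It uses both directions of Simon's theorem that an NIP theory is distal exactly when all its generically stable measures are smooth [7]. It also uses a uniqueness theorem for such measures [5, Proposition 3.3], and the invariance of distality under naming constants [7, Corollary 2.9].

### What is new

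The proof below consists of one pigeonhole argument and routine uses of compactness and Ramsey's theorem. It needs no analysis of cuts, pairs, invariant types, honest definitions or measures, and no alternative characterization of distality. Of the results listed above it uses only Shelah's theorem. Section 4 shows that even this can be avoided.

Extending a sequence until no further alternation is possible is a standard NIP technique. It underlies eventual types [8, Chapter 2], Simon's base change argument [7, §2], and [1, Lemma 1.3]. The new point is to use the extended sequence as a fixed *prefix*. Indiscernibility in the expanded language then follows from a condition in the original language, and so it survives automorphisms of the reduct that fix the prefix.

The argument also gives a general criterion for distality, and for Walker's $k$-distality, to pass to a reduct (Section 5).

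## 2. Conventions

Languages may be many-sorted and of any size. Sequences are small, linearly ordered sequences of finite tuples of a fixed sort, and $+$ denotes concatenation. We use the same definition as [1].

**Definition.** A complete theory is *distal* if the following holds in its monster model. Let $I,J$ be infinite sequences without endpoints, $b$ a tuple, and $D$ a small set. If $I+b+J$ is indiscernible and $I+J$ is indiscernible over $D$, then $I+b+J$ is indiscernible over $D$.

A formula $\theta(x)$ *alternates* on $(a_i)_{i<\omega}$ if $\theta(a_i)$ holds exactly for even $i$. A theory is NIP if no formula with parameters alternates on an indiscernible sequence. NIP passes to reducts. We quote two facts.

* **(F1)** Distal theories are NIP. This is part of the definition in [7], and it also follows from the definition above; see [4] or Section 4.
* **(F2)** (Shelah [6].) If $\mathrm{Th}(M)$ is NIP, then every set definable in $M^{\mathrm{Sh}}$ is externally definable in $M$.

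Let $L$ be the language of $T$. Let $L^*\supseteq L$ be the language of $T^*=\mathrm{Th}(M^{\mathrm{Sh}})$, and let $|L^*|$ be the number of $L^*$-formulas. Formulas have no parameters unless these are indicated.

We work in a monster model $\mathcal U\models T^*$ whose $L$-reduct is a monster model of $T$. That is, both are $\kappa$-saturated and strongly $\kappa$-homogeneous for a large $\kappa>|L^*|^+$, and *small* means of size less than $\kappa$. An *$L$-automorphism* is an automorphism of the reduct.

We use Ramsey's theorem and compactness in their usual combined form.

* **(R)** Given an infinite sequence $S$ and a small set $A$, there is a sequence of any prescribed small infinite order type that is $L^*$-indiscernible over $A$, and whose increasing tuples satisfy every $L^*(A)$-formula true of all increasing tuples of $S$.

## 3. The proof

Assume that $T^*$ is distal. By (F1), $T$ is NIP.

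**Lemma 1.** *No $L^*$-formula alternates on an $L$-indiscernible sequence in $\mathcal U$.*

*Proof.* Let $\theta(x)$ be an $L^*$-formula. By (F2), it agrees on $M$ with $\varphi(x,e)$, for some $L$-formula $\varphi$ and some $e$ in an elementary extension of $M$.

By NIP and compactness, there are $n<\omega$ and a finite set $\Delta$ of $L$-formulas such that, in any model of $T$, no instance of $\varphi$ alternates on a $\Delta$-indiscernible sequence of length $n$. Hence the $L^*$-sentence

> "$\theta$ does not alternate on any $\Delta$-indiscernible sequence of length $n$"

holds in $M^{\mathrm{Sh}}$, and therefore in $\mathcal U$. ∎

**Lemma 2.** *Every infinite $L$-indiscernible sequence $I$ extends to a small $L$-indiscernible sequence $K$ such that, for every sequence $S$,*

$$K+S\ \text{ is $L$-indiscernible}\quad\Longrightarrow\quad S\ \text{ is $L^*$-indiscernible}.$$

*Proof.* Suppose not. Then we can recursively choose finite sequences $S_\alpha$, for $\alpha<|L^*|^+$, such that
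$$I+S_0+S_1+\cdots+S_\alpha+\cdots$$
is $L$-indiscernible but no $S_\alpha$ is $L^*$-indiscernible. Indeed, at each stage the sequence built so far is small and $L$-indiscernible. So it fails the stated property, and a finite $S$ witnesses the failure.

For each $\alpha$, choose an $L^*$-formula $\theta_\alpha$ and increasing tuples $c_\alpha,d_\alpha$ from $S_\alpha$ with $\models\theta_\alpha(c_\alpha)\wedge\neg\theta_\alpha(d_\alpha)$. By pigeonhole, one formula $\theta$ is chosen at infinitely many indices $\alpha_0<\alpha_1<\cdots$. The sequence
$$c_{\alpha_0},\ d_{\alpha_1},\ c_{\alpha_2},\ d_{\alpha_3},\ \dots$$
consists of successive increasing tuples from an $L$-indiscernible sequence, so it is $L$-indiscernible. But $\theta$ alternates on it, contradicting Lemma 1. ∎

**Proof of the Theorem.** Let $I,J$ be infinite without endpoints. Suppose that $I+b+J$ is $L$-indiscernible and that $I+J$ is $L$-indiscernible over a small set $D$. We must show that $I+b+J$ is $L$-indiscernible over $D$. Moving $(I,b,J,D)$ by an $L$-automorphism affects neither the hypotheses nor the conclusion. Fix $K$ as given by Lemma 2 for $I$.

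*Step 1: put $K$ in front.* By compactness there is a sequence $K'$, indexed like $K$, such that $K'+I+b+J$ is $L$-indiscernible and $K'+I+J$ is $L$-indiscernible over $D$. Indeed, since $I$ has no first element, any finitely many of these conditions are satisfied by choosing the relevant terms of $K'$ from $I$, in order, below all the terms of $I$ mentioned.

The sequences $K'$ and $K$ have the same $L$-type, since both are $L$-indiscernible with the same Ehrenfeucht–Mostowski type as $I$. Move $(I,b,J,D)$ by an $L$-automorphism sending $K'$ to $K$. We now have:

* **(a)** $K+I+b+J$ is $L$-indiscernible;
* **(b)** $I+J$ is $L$-indiscernible over $KD$.

*Step 2: apply Ramsey's theorem.* Apply (R) to $I+J$ over $KD$. This gives a sequence $I'+J'$, indexed like $I+J$, that is $L^*$-indiscernible over $KD$. By (b), it has the same $L$-type over $KD$ as $I+J$. Move $(I,b,J,D)$ by an $L$-automorphism that fixes $KD$ pointwise and sends $I+J$ to $I'+J'$. Then (a) still holds, and in addition:

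* **(c)** $I+J$ is $L^*$-indiscernible over $D$.

*Step 3: apply distality.* By (a) and the choice of $K$, the sequence $I+b+J$ is $L^*$-indiscernible. By (c) and the distality of $T^*$, it is $L^*$-indiscernible over $D$. In particular, it is $L$-indiscernible over $D$. ∎

## 4. Removing the two quoted facts

The proof is complete. This optional section shows that the citations conceal no substantial work: we prove (F1), and we prove Lemma 1 without (F2).

The *interleaving* of a sequence of pairs $(a_i,a_i')$ is the sequence obtained from $(a_i)$ by placing each $a_i'$ immediately after $a_i$.

**Proof of (F1)** (well known; cf. [4]). Suppose that $\varphi(x,d)$ alternates on an indiscernible sequence. Group its terms into consecutive pairs and apply Ramsey's theorem and compactness. This gives a $d$-indiscernible sequence $(a_i,a'_i)_{i\in\mathbb Q}$ whose interleaving is indiscernible, with $\models\varphi(a_i,d)\wedge\neg\varphi(a_i',d)$ for all $i$. Then $(a_i)_{i<0}+a_0'+(a_i)_{i>0}$ violates distality over $d$. ∎

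The next argument fills in missing witnesses at the odd positions of a sequence. This technique appears in [6] and [2].

**Proof of Lemma 1 without (F2).** Passing to subsequences, the lemma is equivalent to the following statement: every $L^*$-formula has an eventually constant truth value on every $L$-indiscernible $\omega$-sequence. We prove this by induction on formulas.

Atomic formulas define externally definable subsets of $M$, so the proof in Section 3 applies to them without (F2). Boolean combinations are immediate. It remains to show that if $\exists y\,\theta(x,y)$ alternates on some $L$-indiscernible sequence, then so does $\theta(x,y)$.

Group the given sequence into consecutive pairs, choose witnesses, and apply (R). We obtain an $L$-indiscernible sequence of triples $(a_i,a_i',b_i)_{i\in\mathbb Q}$ such that the interleaving of $(a_i,a_i')$ is $L$-indiscernible and
$$\models\theta(a_i,b_i)\wedge\neg\exists y\,\theta(a_i',y)\qquad\text{for all } i.$$
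Let $B=(a_0b_0,a_2b_2,a_4b_4,\dots)$. We claim that $(a_1,a_3,\dots)$ and $(a_1',a_3',\dots)$ have the same $L$-type over $B$.

Fix a positive odd integer $m$. For rational $t\in[0,1)$, put
$$c_t=(a_{1+t},a_{3+t},\dots,a_{m+t}),\qquad c_t'=(a'_{1+t},a'_{3+t},\dots,a'_{m+t}).$$
By indiscernibility of the triples, neither $\mathrm{tp}_L(c_t/B)$ nor $\mathrm{tp}_L(c_t'/B)$ depends on $t$. By indiscernibility of the interleaving, the sequence $c_{t_0},c'_{t_0},c_{t_1},c'_{t_1},\dots$ is $L$-indiscernible whenever $t_0<t_1<\cdots$. Since $T$ is NIP, the two types must be equal. Taking $t=0$ and letting $m$ vary proves the claim.

By the claim and saturation, there are $b_1',b_3',\dots$ such that $(a_1'b_1',a_3'b_3',\dots)$ has the same $L$-type over $B$ as $(a_1b_1,a_3b_3,\dots)$. Then
$$a_0b_0,\ a_1'b_1',\ a_2b_2,\ a_3'b_3',\ \dots$$
has the same $L$-type as $(a_ib_i)_{i<\omega}$, so it is $L$-indiscernible. The formula $\theta$ alternates on it. ∎

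## 5. Further consequences

For $k\geq1$, a theory is *$k$-distal* (Walker [9]) if the following holds. Let
$$S=I_0+a_0+I_1+\cdots+a_k+I_{k+1},$$
where each $I_j$ is infinite without endpoints, and let $S_j$ be $S$ with $a_j$ deleted. If $S_0,\dots,S_k$ are indiscernible, then so is $S$.

**Proposition.** *Let $T^*$ be any complete $L^*$-theory, and let $T$ be its reduct to a language $L\subseteq L^*$ with the same sorts. Suppose that no $L^*$-formula alternates on an $L$-indiscernible sequence in a model of $T^*$. If $T^*$ is distal, then so is $T$. If $T^*$ is $k$-distal, then so is $T$.*

*Proof.* Section 3 used the Shelah expansion only through Lemma 1, which is now the hypothesis. This gives Lemma 2 and the first assertion.

For the second, suppose that each $S_j$ is $L$-indiscernible, and take $K$ from Lemma 2 for $I_0$. As in Step 1, after moving $S$ by an $L$-automorphism we may assume that all the sequences $K+S_j$ are $L$-indiscernible. Then each $S_j$ is $L^*$-indiscernible. By the $k$-distality of $T^*$, so is $S$. ∎

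Lemma 1 needs only that $T$ is NIP. The Proposition therefore applies in three settings.

* **Shelah expansions.** If $M$ is NIP and $M^{\mathrm{Sh}}$ is $k$-distal, then $M$ is $k$-distal.

* **Intermediate expansions** [1, Corollary 1.2]. Suppose that $M^{\mathrm{Sh}}$ is distal and expands $\hat M$, which in turn expands $M$. Sequences indiscernible in the language of $\hat M$ are $L$-indiscernible, so the hypothesis holds by Lemma 1. Hence $\hat M$ is distal.

* **Constants.** If $T$ is NIP and $T^*$ is obtained by naming constants, the hypothesis is immediate from NIP. This recovers the results of Simon [7, Corollary 2.9] and Walker [9] that, for NIP theories, distality and $k$-distality survive forgetting constants.
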